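\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\title[Exotic Transitive Groups of Homeomorphisms]{Exotic Transitive Groups of Homeomorphisms\\ of Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

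\begin{abstract}
We study closed groups of homeomorphisms that act transitively on a closed manifold. Such a group is called exotic if it contains no non-constant path. Kwakkel and Tal asked whether exotic groups exist on surfaces. We show that they exist on every closed connected topological manifold of dimension at least two. In fact, every such manifold carries continuum many pairwise non-conjugate closed groups that are totally disconnected, measure preserving, and $k$-transitive for every $k$. The groups are the stabilizers of certain countable families of mutually singular measures. Their transitivity comes from an extension of the Oxtoby--Ulam theorem to these families.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns the classification of the closed subgroups of $\Homeo(M)$ that act transitively on a closed manifold $M$. When such a group is locally compact, it is a Lie group, by the solution of Hilbert's fifth problem \cite{MZ}. Much less is known without local compactness. Work in this direction includes \cite{Ghys,GM,KT,LeRoux,Kwakkel,LT}.

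On the circle, Ghys \cite{Ghys} proposed a list of the closed transitive groups. Giblin and Markovic \cite{GM} confirmed the list for groups that contain a non-constant path. In higher dimensions, Le Roux \cite{LeRoux} proved that the identity component of the measure preserving group of a triangulable manifold is a maximal closed subgroup of the identity component of $\Homeo(M)$. Kwakkel and Tal \cite{KT} and Lakatos and Tal \cite{LT} studied groups on the $2$-sphere that contain the rotations or the M\"obius transformations. All of these results concern groups that are known from the outset to contain isotopies, and the isotopies are a basic tool in the proofs. Thus a first issue for any general classification is whether a closed transitive group must contain an isotopy at all.

A closed transitive subgroup of $\Homeo(M)$ is called \emph{exotic} if it contains no non-constant continuous path. The following problem is posed in \cite{KT}, where it is described as apparently deep, and again in \cite[Section 1.2]{Kwakkel}.

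\begin{question}[Kwakkel--Tal]\label{Q:exotic}
Do exotic groups exist on the sphere, on the torus, or on a surface of higher genus?
\end{question}

To our knowledge, no exotic group was previously known on any manifold. We answer Question~\ref{Q:exotic} affirmatively, on all closed surfaces and in all higher dimensions.

\subsection{Results}\label{s:results}
Throughout the paper, $M$ is a closed connected topological manifold of dimension $n\geq2$. We do not assume that $M$ is orientable or triangulable. A Borel probability measure on $M$ is \emph{good} if it has full support and no atoms. A group is \emph{highly transitive} if, for every $k$, it acts transitively on ordered $k$-tuples of distinct points. Further terminology is collected in Section~\ref{s:terminology}.

\subsubsection{Exotic groups}
Our main result is the following.

\begin{theorem}\label{T:main}
Let $\lambda$ be a good measure on $M$. There exists a closed subgroup $G$ of $\Homeo(M)$ that preserves $\lambda$ and has the following properties.
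\begin{enumerate}
\item The open subgroups of $G$ have trivial intersection. In particular, $G$ is totally disconnected.
\item Every open subgroup of $G$, including $G$ itself, is highly transitive on $M$.
\item If an element of $G$ is the identity on a non-empty open set, then it is the identity.
\end{enumerate}
\end{theorem}

Thus the conclusion of Hilbert's fifth problem fails in a strong sense for closed groups that are not locally compact: the identity component of a transitive group can be trivial. Property (3) shows that the high transitivity does not come from homeomorphisms with small support.

Kwakkel and Tal also asked whether every closed transitive group on the $2$-sphere contains a compact transitive subgroup \cite[Section 1.4]{KT}. The next statement answers both of their questions.

\begin{corollary}\label{C:exotic}
There is an exotic group on $M$ all of whose elements are isotopic to the identity. It contains no compact transitive subgroup.
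\end{corollary}

\subsubsection{Homeomorphic families of measures}
The groups of Theorem~\ref{T:main} have a short description. Given a good measure $\lambda$ and $t\in(0,1)$, we consider the compact convex set
\[Z_t(\lambda):=\{\nu\in\Prob(M)\,:\,(1-t)\lambda\leq\nu\leq(1+t)\lambda\},\]
where $\Prob(M)$ carries the weak topology. By a \emph{$t$-cloud} we mean a pair $p=(\lambda,\cM)$, where $\lambda$ is a good measure and $\cM$ is a countable set of good measures, such that
\begin{itemize}
\item the elements of $\cM$ are singular to $\lambda$ and to one another, and
\item the set of accumulation points of $\cM$ in $\Prob(M)$ is exactly $Z_t(\lambda)$.
\end{itemize}
Clouds exist for all $\lambda$ and $t$; see Lemma~\ref{L:exist}. Homeomorphisms act on $t$-clouds by push-forward, and we write $G(p)$ for the stabilizer of $p$. We shall prove that every $G(p)$ satisfies the conclusions of Theorem~\ref{T:main}.

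It is easy to see that $G(p)$ is closed and totally disconnected, because it acts continuously and faithfully on the discrete set $\cM$. It is not evident that $G(p)$ has any non-trivial element. Recall that, by a theorem of Oxtoby and Ulam \cite{OU}, any two good measures on $M$ differ by a homeomorphism; see also \cite{Fathi,AP}. We obtain elements of $G(p)$ by proving the same for clouds.

\begin{theorem}\label{T:clouds}
Let $p=(\lambda,\cM)$ and $q=(\lambda',\cM')$ be $t$-clouds. Then there exists $h\in\Homeo(M)$ such that $hp=q$. Moreover, $h$ can be chosen to fix a given finite subset of $M$ pointwise and to induce a given injection from a finite subset of $\cM$ into $\cM'$.
\end{theorem}

We also prove a local version, Theorem~\ref{T:local}, which says that nearby clouds differ by a homeomorphism near the identity. It implies that $G(p)$ is large in two further senses.

\begin{proposition}\label{P:large}
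Let $p=(\lambda,\cM)$ be a $t$-cloud.
\begin{enumerate}
\item For every $\ep>0$ there is $\delta>0$ with the following property. If $f\in\Homeo(M)$ is $\delta$-close to the identity and $F\subset M$ is finite, then some $g\in G(p)$ is $\ep$-close to the identity and agrees with $f$ on $F$.
\item There is a sequence $(G_j)$ of conjugates of $G(p)$, all preserving $\lambda$, such that every homeomorphism preserving $\lambda$ is the uniform limit of a sequence $g_j\in G_j$.
\end{enumerate}
\end{proposition}

Finally, we classify these groups up to conjugacy.

\begin{theorem}\label{T:conjugacy}
Let $p$ be a $t$-cloud and let $q$ be a $t'$-cloud. The groups $G(p)$ and $G(q)$ are conjugate in $\Homeo(M)$ if and only if $t=t'$. In particular, $M$ carries continuum many pairwise non-conjugate exotic groups.
\end{theorem}

Our arguments need $n\geq2$, since they move points past one another. They say nothing about the circle. They also leave open the following variant of Question~\ref{Q:exotic}.

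\begin{question}
Can an exotic group be connected?
\end{question}

\subsubsection{Related ideas}
The phenomenon in Theorem~\ref{T:main} is familiar for some spaces that are not manifolds. The homeomorphism group of the Menger curve is transitive \cite{Anderson} and totally disconnected \cite{OT}, because it acts continuously on countably many ``holes'' that accumulate everywhere. The measures in a cloud play the role of these holes.

Three of our techniques are classical. Moving a finite set by a small homeomorphism goes back to \cite{OU}; see also \cite{AP}. In Lemma~\ref{L:points} we add control on the measure of the support. Matching two discrete sets with the same accumulation points by a back-and-forth argument is a device of Pe\l czy\'nski \cite{Pelczynski}. Passing from approximate to exact equivalence by alternating corrections is the standard argument surrounding the theorem of Effros \cite{Effros}. We include proofs of the versions that we use.

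The set $Z_t(\lambda)$ is chosen so that these techniques can be combined. It is large enough that no non-trivial homeomorphism fixes all of its elements. On the other hand, all of its elements have the same null sets. This allows us to move finitely many measures of a cloud while hardly disturbing any of the others.

\subsubsection{Structure of the paper}
In Section~\ref{S:clouds} we construct clouds and show that their stabilizers are closed and totally disconnected. In Section~\ref{S:transport} we show how to move finitely many mutually singular measures independently. Section~\ref{S:homeomorphic} contains the proofs of Theorem~\ref{T:clouds} and of its local version. The remaining results are proved in Section~\ref{S:transitivity}.

\subsection{Terminology}\label{s:terminology}

We fix a distance $d$ inducing the topology of $M$. We write $B(x;r)$ for the open ball, and $N_r(A):=\{x\in M\,:\,d(x,A)\leq r\}$ for the closed neighborhood of a non-empty set $A$.

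\subsubsection{Homeomorphisms}
The group $\Homeo(M)$ carries the topology of uniform convergence. It is a separable topological group, and its topology is induced by the complete distance
\[\hat d(g,h):=\max_{x\in M}d(g(x),h(x))+\max_{x\in M}d(g^{-1}(x),h^{-1}(x)).\]
We put $\|h\|:=\max_{x\in M}d(h(x),x)$, so that $\|h^{-1}\|=\|h\|$ and $\|gh\|\leq\|g\|+\|h\|$. We say that $h$ is \emph{$\ep$-close to the identity} if $\|h\|<\ep$. The \emph{support} $\supp h$ is the closure of the set of points moved by $h$. When we say that $h$ \emph{fixes} a finite set $F\subset M$, we always mean pointwise.

We use the following elementary facts. Let $W\subset M$ be open and connected. Then the homeomorphisms supported in $W$ act transitively on $W$. Since $n\geq2$, the set $W$ remains connected after the removal of finitely many points, and the space of ordered $k$-tuples of distinct points of $M$ is connected.

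\subsubsection{Measures}
All measures are finite Borel measures. The space $\Prob(M)$ of probability measures is compact in the weak topology. This topology is induced by the \emph{Prokhorov distance}
\[\rho(\mu,\nu):=\inf\{r>0\,:\,\nu(A)\leq\mu(N_r(A))+r\text{ for all non-empty closed }A\subset M\};\]
see \cite[Section 11.3]{Dudley}. The function $\mu\mapsto\mu(A)$ is upper semicontinuous if $A$ is closed and lower semicontinuous if $A$ is open.

A \emph{coupling} of $\mu,\nu\in\Prob(M)$ is a measure on $M\times M$ with marginals $\mu$ and $\nu$. We say that $\mu$ and $\nu$ are \emph{$r$-coupled} if they have a coupling concentrated on $\{d\leq r\}$. We need the following theorem of Strassen \cite{Strassen}; see also \cite[Theorem 11.6.2]{Dudley}.

\begin{fact}\label{F:Strassen}
Let $\mu,\nu\in\Prob(M)$ and $r,s\geq0$. There is a coupling $\pi$ of $\mu$ and $\nu$ with $\pi(\{d>r\})\leq s$ if and only if $\nu(A)\leq\mu(N_r(A))+s$ for every non-empty closed set $A\subset M$.
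\end{fact}

In particular, $\rho(\mu,\nu)\leq r$ if and only if some coupling $\pi$ satisfies $\pi(\{d>r\})\leq r$. We write $h\mu$ for the push-forward of $\mu$ by $h$. Each $h\in\Homeo(M)$ acts on $\Prob(M)$ as a homeomorphism, and the obvious couplings give
\begin{equation}\label{E:push}
\rho(g\mu,h\mu)\leq\max_{x\in M}d(g(x),h(x))\qquad\text{and}\qquad\rho(h\mu,\mu)\leq\mu(\supp h).
\end{equation}

\section{Clouds and Their Stabilizers}\label{S:clouds}

In this section we construct clouds and establish properties (1) and (3) of Theorem~\ref{T:main}. From here until Section~\ref{s:conjugacy} we fix $t\in(0,1)$. We write $Z(\lambda)$ for $Z_t(\lambda)$, and we say \emph{cloud} for $t$-cloud.

\subsection{Existence of clouds}

\begin{lemma}\label{L:singular}
For every measure $m$ on $M$, the good measures that are singular to $m$ form an uncountable dense subset of $\Prob(M)$.
\end{lemma}

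\begin{proof}
Every non-empty open set $W$ contains uncountably many pairwise disjoint arcs, and hence contains an $m$-null arc. Thus $W$ carries a non-atomic probability measure $\tau_W$ singular to $m$. If $(W_j)_{j\geq1}$ is a base of non-empty open sets, then $\tau:=\sum_j2^{-j}\tau_{W_j}$ is good and singular to $m$.

Any probability measure can be approximated by finite convex combinations of Dirac masses, and therefore by finite convex combinations $\sigma$ of measures $\tau_W$. For $s\in(0,1)$, the measure $(1-s)\sigma+s\tau$ is good and singular to $m$. This proves density. If the measures in question could be listed as $\sigma_1,\sigma_2,\dots$, then no good measure would be singular to $m+\sum_j2^{-j}\sigma_j$. This contradicts what we have just proved.
\end{proof}

\begin{lemma}\label{L:exist}
For every good measure $\lambda$ there is a cloud $(\lambda,\cM)$.
\end{lemma}

\begin{proof}
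The set $Z(\lambda)$ is closed, because the inequalities that define it can be tested on non-negative continuous functions. Choose a dense sequence $(\zeta_j)$ in $Z(\lambda)$ in which every term occurs infinitely often. By Lemma~\ref{L:singular} we can choose, inductively, a good measure $\mu_j$ singular to $\lambda+\mu_1+\dots+\mu_{j-1}$ with $\rho(\mu_j,\zeta_j)<1/j$. We take $\cM:=\{\mu_j\,:\,j\geq1\}$.
\end{proof}

Let $p=(\lambda,\cM)$ be a cloud. We call the elements of $\cM$ the \emph{members} of $p$, and we put
\[K(p):=\cM\cup Z(\lambda).\]
This is the closure of $\cM$, so it is compact. Since $t<1$, it consists of good measures. No member lies in $Z(\lambda)$, because members are singular to $\lambda$. Hence each member is an isolated point of $K(p)$. By compactness, for every $\eta>0$ only finitely many members are at distance at least $\eta$ from $Z(\lambda)$.

For $h\in\Homeo(M)$ we have $hZ(\lambda)=Z(h\lambda)$. Therefore $hp:=(h\lambda,h\cM)$ is a cloud, and $K(hp)=hK(p)$.

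\subsection{The stabilizer of a cloud}

\begin{proposition}\label{P:disconnected}
Let $p=(\lambda,\cM)$ be a cloud. Then $G(p)$ is closed in $\Homeo(M)$, and the following statements hold.
\begin{enumerate}
\item The stabilizer in $G(p)$ of each member of $p$ is open in $G(p)$.
\item The intersection of these stabilizers is trivial.
\item If $h\in G(p)$ is the identity on a non-empty open set, then $h=\id$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\cM=K(p)\setminus Z(\lambda)$, the group $G(p)$ consists of those $h$ for which $h\lambda=\lambda$ and $hK(p)=K(p)$. By \eqref{E:push}, the measure $h\lambda$ depends continuously on $h$, and so does the compact set $hK(p)$ with respect to the Hausdorff distance. Hence $G(p)$ is closed.

To prove (1), let $\mu\in\cM$, and let $\ep>0$ be the distance from $\mu$ to $K(p)\setminus\{\mu\}$. If $h\in G(p)$ and $\|h\|<\ep$, then $h\mu=\mu$ by \eqref{E:push}.

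To prove (2), suppose that $h\in G(p)$ fixes every member. By continuity, $h$ fixes every element of $Z(\lambda)$. If $h\neq\id$, then there is a ball $B$ disjoint from $h(B)$. Since $\lambda(h(B))=\lambda(B)$, the measure
\[\nu:=(1+t\mathbf 1_B-t\mathbf 1_{h(B)})\lambda\]
belongs to $Z(\lambda)$. However, $(h\nu)(h(B))=(1+t)\lambda(B)$, whereas $\nu(h(B))=(1-t)\lambda(B)$. As $\lambda(B)>0$, this contradicts $h\nu=\nu$.

To prove (3), suppose that $h$ is the identity on a non-empty open set $W$, and let $\mu\in\cM$. The members $\mu$ and $h\mu$ have the same restriction to $W$, and this restriction is non-zero. So they are not mutually singular, which forces $h\mu=\mu$. Now (2) applies.
\end{proof}

\section{Transporting Singular Measures}\label{S:transport}

The goal of this section is Proposition~\ref{P:transport}. It allows us to move finitely many mutually singular measures independently of one another, by a small homeomorphism whose support is almost null for a given compact family of other measures. It is essential that the size of the homeomorphism does not depend on the number of measures being moved.

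We say that a set $\cC\subset\Prob(M)$ is \emph{dominated} by a measure $m$ if every element of $\cC$ is absolutely continuous with respect to $m$. We allow $\cC=\varnothing$ and $m=0$.

\subsection{Moving finite sets}

\begin{lemma}\label{L:thin}
Suppose $\cC\subset\Prob(M)$ is compact and dominated by $m$. Let $A\subset M$ be a compact $m$-null set, and let $\eta>0$. Then $A$ has an open neighborhood $U$ such that $\sigma(U)<\eta$ for all $\sigma\in\cC$.
\end{lemma}

\begin{proof}
We may assume $A\neq\varnothing$. The sets $\{\sigma\in\cC\,:\,\sigma(N_{1/j}(A))\geq\eta\}$ are compact and decrease with $j$. Their intersection is empty, since $\sigma(A)=0$ for all $\sigma\in\cC$. Hence one of them is empty.
\end{proof}

\begin{lemma}\label{L:points}
For every $\ep>0$ there is $r>0$ with the following property. Suppose $\cC\subset\Prob(M)$ is compact and dominated by a non-atomic measure $m$. Let $F\subset M$ be finite, let $\eta>0$, and let $x_1,\dots,x_k,z_1,\dots,z_k$ be distinct points of $M\setminus F$ with $d(x_i,z_i)<r$. Then there is $g\in\Homeo(M)$ fixing $F$ such that
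\[\|g\|<\ep,\qquad g(x_i)=z_i\ \text{ for all }i,\qquad\sigma(\supp g)<\eta\ \text{ for all }\sigma\in\cC.\]
If the conclusion $\|g\|<\ep$ is omitted, then no bound on $d(x_i,z_i)$ is needed.
\end{lemma}

\begin{proof}
\textit{Step 1: The choice of $r$.}
Fix open embeddings $\kappa_1,\dots,\kappa_l:\R^n\to M$ such that the sets $\kappa_a([0,1]^n)$ cover $M$, and put $N:=2^nl$. Let $s\in(0,1)$. For each $a$ and each $v\in\{0,\frac12\}^n$, consider those cubes $s(w+v+(0,1)^n)$, with $w\in\Z^n$, that meet $[0,1]^n$. Their images under $\kappa_a$ form a finite family of pairwise disjoint connected open sets. We obtain $N$ such families, and together they cover $M$. Choose $s$ so small that all of these sets have diameter less than $\ep/N$. Let $r$ be a Lebesgue number of the cover.

\medskip
\textit{Step 2: Moving one point.}
For each $i$, choose a set $W_i$ of the cover that contains $x_i$ and $z_i$. Let $O_i$ be obtained from $W_i$ by removing $F$ and all the points $x_j,z_j$ with $j\neq i$. Then $O_i$ is open and connected.

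We claim that $x_i$ and $z_i$ lie in a compact connected $m$-null set $A_i\subset O_i$. Since $n\geq2$, any two points of a coordinate ball are joined within that ball by uncountably many arcs that meet only at their endpoints. As $m$ is finite and has no atoms, one of these arcs is $m$-null. The claim follows by joining $x_i$ to $z_i$ through a finite chain of coordinate balls in $O_i$.

By Lemma~\ref{L:thin}, the set $A_i$ has an open neighborhood $V_i\subset O_i$ with $\sigma(V_i)<\eta/k$ for all $\sigma\in\cC$. Passing to a component, we may assume that $V_i$ is connected. Let $g_i$ be a homeomorphism supported in $V_i$ with $g_i(x_i)=z_i$.

\medskip
\textit{Step 3: Composing the moves.}
Each $g_i$ fixes $F$ and the points $x_j,z_j$ with $j\neq i$. Hence the composition $g$ of the $g_i$, taken in any order, fixes $F$ and sends each $x_i$ to $z_i$. Also, $\sigma(\supp g)<\eta$ for $\sigma\in\cC$. We arrange the factors in $N$ consecutive blocks, according to the family from which $W_i$ was chosen. The composition of one block preserves each set of its family and is the identity outside these sets. So it moves points by less than $\ep/N$, and thus $\|g\|<\ep$.

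For the last assertion of the lemma, take $W_i=M$ for all $i$.
\end{proof}

\subsection{Moving finitely many measures}

\begin{proposition}\label{P:transport}
For every $\ep>0$ there is $r>0$ with the following property. Let $\mu_1,\dots,\mu_k\in\Prob(M)$ and let $m$ be a measure such that $\mu_1,\dots,\mu_k,m$ are non-atomic and pairwise singular. Suppose $\cC\subset\Prob(M)$ is compact and dominated by $m$, and suppose $\nu_i\in\Prob(M)$ is $r$-coupled to $\mu_i$ for each $i$. Then, for every finite set $F\subset M$ and every $\eta>0$, there is $h\in\Homeo(M)$ fixing $F$ such that
\[\|h\|<\ep,\qquad\rho(h\mu_i,\nu_i)\leq\eta\ \text{ for all }i,\qquad\rho(h\sigma,\sigma)\leq\eta\ \text{ for all }\sigma\in\cC.\]
If the conclusion $\|h\|<\ep$ is omitted, then the measures $\nu_i$ may be arbitrary.
\end{proposition}

\begin{proof}
Let $r_0$ be given by Lemma~\ref{L:points} for $\ep/2$, and put $r:=\min\{r_0,\ep\}/4$. We may assume that $\eta\leq r$. We shall confine most of the mass of the $\mu_i$ to disjoint cubes, each of which has a single destination. We then shrink each cube toward a point and move these points.

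\medskip
\textit{Step 1: Assigning destinations.}
Partition $M$ into finitely many non-empty Borel sets $P_a$, each contained in a chart and of diameter less than $\eta/2$. Choose points $y_a\in P_a$. Let $\pi_i$ be a coupling of $\mu_i$ and $\nu_i$ concentrated on $\{d\leq r\}$. Since $\mu_i$ has no atoms, for each $i$ and $a$ we can partition $P_a$ into Borel sets $E_{iab}$ such that
\[\mu_i(E_{iab})=\pi_i(P_a\times P_b).\]
From now on we only consider triples $(i,a,b)$ for which this number is positive. For such a triple we have $\nu_i(P_b)>0$ and
\begin{equation}\label{E:destination}
d(y_a,y_b)<r+\eta\leq2r.
\end{equation}

\medskip
\textit{Step 2: Disjoint cubes.}
By the singularity assumption, there are pairwise disjoint Borel sets $S_i\subset M\setminus F$ with $\mu_i(S_i)=1$ and $m(S_i)=0$. By inner regularity, there are compact sets $L_{iab}\subset E_{iab}\cap S_i$ such that
\begin{equation}\label{E:most}
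\sum_{a,b}\mu_i(L_{iab})>1-\eta\qquad\text{for each }i.
\end{equation}
The sets $L_{iab}$ are pairwise disjoint and $m$-null. Using Lemma~\ref{L:thin}, choose pairwise disjoint open neighborhoods $U_{iab}\subset B(y_a;r)\setminus F$ of them, each contained in a chart, whose union $U$ satisfies $\sigma(U)<\eta/2$ for all $\sigma\in\cC$.

In the chart containing $U_{iab}$, only countably many hyperplanes parallel to a coordinate hyperplane have positive $\mu_i$-measure. Hence there are arbitrarily fine cubical grids with $\mu_i$-null faces. It follows that $L_{iab}$ is covered, up to a $\mu_i$-null set, by finitely many disjoint open cubes contained in $U_{iab}$. We say that these cubes have \emph{type} $(i,a,b)$. After replacing $L_{iab}$ by a compact subset, without violating \eqref{E:most}, we may assume that the cubes of type $(i,a,b)$ cover $L_{iab}$. Then $C_Q:=L_{iab}\cap Q$ is compact for every cube $Q$ of type $(i,a,b)$.

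\medskip
\textit{Step 3: The homeomorphism.}
For each cube $Q$ of type $(i,a,b)$, choose $x_Q\in Q$ and $z_Q\in B(y_b;\eta/2)\setminus F$, in such a way that all the chosen points are distinct. By \eqref{E:destination}, we have $d(x_Q,z_Q)<4r\leq r_0$. Lemma~\ref{L:points} provides $g$ fixing $F$ such that $\|g\|<\ep/2$, such that $g(x_Q)=z_Q$ for all $Q$, and such that $\sigma(\supp g)<\eta/2$ for all $\sigma\in\cC$.

The open set $Q\cap g^{-1}(B(y_b;\eta/2))$ contains $x_Q$. Since $Q$ is homeomorphic to $\R^n$, some homeomorphism supported in $Q$ carries $C_Q$ into this open set. Let $f$ be the composition of these homeomorphisms over all cubes. Their supports are disjoint, so $\|f\|\leq2r\leq\ep/2$. Put $h:=gf$. Then $h$ fixes $F$, we have $\|h\|<\ep$, and
\begin{equation}\label{E:arrive}
h(L_{iab})\subset B(y_b;\eta/2).
\end{equation}
Since $\supp h\subset U\cup\supp g$, it follows from \eqref{E:push} that $\rho(h\sigma,\sigma)\leq\eta$ for all $\sigma\in\cC$. Finally,
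\[\sum_{a,b}h(\mu_i|_{E_{iab}})\otimes\frac{\nu_i|_{P_b}}{\nu_i(P_b)}\]
is a coupling of $h\mu_i$ and $\nu_i$. By \eqref{E:most} and \eqref{E:arrive}, it gives mass less than $\eta$ to $\{d>\eta\}$. Hence $\rho(h\mu_i,\nu_i)\leq\eta$.

For the last assertion, run the same argument with $r=\diam M$ and use the last assertion of Lemma~\ref{L:points}.
\end{proof}

To apply Proposition~\ref{P:transport}, we need the known fact that weak closeness to a measure of full support implies closeness in the sense of couplings.

\begin{lemma}\label{L:coupled}
Let $K\subset\Prob(M)$ be a compact set of good measures, and let $r>0$. There is $\delta>0$ such that $\sigma\in K$ and $\nu\in\Prob(M)$ are $r$-coupled whenever $\rho(\sigma,\nu)<\delta$.
\end{lemma}

\begin{proof}
There are finitely many balls of radius $r/8$ such that every ball of radius $r/4$ contains one of them. By lower semicontinuity and the compactness of $K$, there is thus $c>0$ such that $\sigma(B(x;r/4))\geq c$ for all $\sigma\in K$ and $x\in M$. Put $\delta:=\min\{c,r/4\}$, and suppose $\rho(\sigma,\nu)<\delta$.

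By Fact~\ref{F:Strassen}, it suffices to show that $\nu(A)\leq\sigma(N_r(A))$ for every non-empty closed set $A$. This is clear if $N_r(A)=M$. Otherwise, since $M$ is connected, there is a point $x$ with $d(x,A)=r/2$. The ball $B(x;r/4)$ is contained in $N_r(A)\setminus N_\delta(A)$. Therefore
\[\nu(A)\leq\sigma(N_\delta(A))+\delta\leq\sigma(N_\delta(A))+\sigma(B(x;r/4))\leq\sigma(N_r(A)).\qedhere\]
\end{proof}

\section{Homeomorphic Clouds}\label{S:homeomorphic}

In this section we prove Theorem~\ref{T:clouds}. We first move one cloud arbitrarily close to another, and then we pass to a limit. For clouds $p=(\lambda,\cM)$ and $q=(\lambda',\cM')$, we define
\[D(p,q):=\max\Big\{\rho(\lambda,\lambda'),\ \inf_\phi\,\sup_{\mu\in\cM}\rho(\mu,\phi(\mu))\Big\},\]
where the infimum runs over all bijections $\phi:\cM\to\cM'$. The function $D$ is symmetric, and it bounds the Hausdorff distance between $K(p)$ and $K(q)$. By \eqref{E:push}, we have $D(p,hp)\leq\|h\|$.

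\subsection{Approximate equivalence}

\begin{lemma}\label{L:matching}
Let $p=(\lambda,\cM)$ and $q=(\lambda',\cM')$ be clouds, and let $\eta>0$ satisfy $\rho(\lambda,\lambda')\leq\eta$. Suppose $\cE\subset\cM$ is a finite set containing all members of $p$ at distance at least $\eta$ from $Z(\lambda)$. Suppose $\cE'\subset\cM'$ is a finite set with the corresponding property for $q$. Then there is a bijection $\psi:\cM\setminus\cE\to\cM'\setminus\cE'$ such that $\rho(\mu,\psi(\mu))<3\eta$ for all $\mu\in\cM\setminus\cE$.
\end{lemma}

\begin{proof}
Let $\pi$ be a coupling of $\lambda$ and $\lambda'$ with $\pi(\{d>\eta\})\leq\eta$. Any $\nu\in Z(\lambda)$ has the form $u\lambda$, where $1-t\leq u\leq1+t$. The measure $u(x)\,d\pi(x,y)$ has first marginal $\nu$, its second marginal lies in $Z(\lambda')$, and it gives mass at most $2\eta$ to $\{d>\eta\}$. Thus every element of $Z(\lambda)$ is within distance $2\eta$ of an element of $Z(\lambda')$.

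Consequently, every $\mu\in\cM\setminus\cE$ is at distance less than $3\eta$ from an accumulation point of $\cM'$. Hence it is at distance less than $3\eta$ from infinitely many elements of $\cM'\setminus\cE'$. The same holds with the two clouds interchanged. We now enumerate $\cM\setminus\cE$ and $\cM'\setminus\cE'$. Alternating between the two lists, we match the first unmatched element of one list with an unmatched element of the other at distance less than $3\eta$. This defines $\psi$.
\end{proof}

\begin{proposition}\label{P:approximate}
For every compact set $K$ of good measures and every $\ep>0$, there is $\delta(K,\ep)>0$ for which the following holds. Let $p=(\lambda,\cM)$ and $q=(\lambda',\cM')$ be clouds and let $\phi:\cM\to\cM'$ be a bijection. Let $\cE_0\subset\cM$ and $F\subset M$ be finite, and let $\eta>0$.
\begin{enumerate}
\item There is $h\in\Homeo(M)$ fixing $F$ such that $D(hp,q)<\eta$ and $\rho(h\mu,\phi(\mu))<\eta$ for all $\mu\in\cE_0$.
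\item Suppose that $K(p)\subset K$, that $\rho(\lambda,\lambda')<\delta(K,\ep)$, and that $\rho(\mu,\phi(\mu))<\delta(K,\ep)$ for all $\mu\in\cM$. Then $h$ can be chosen with $\|h\|<\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r_2$ be given by Proposition~\ref{P:transport} for $\ep/2$, and put $\ep_1:=\min\{\ep,r_2\}/2$. Let $r_1\leq r_2/2$ be given by Proposition~\ref{P:transport} for $\ep_1$. Let $\delta(K,\ep)$ be given by Lemma~\ref{L:coupled} for $K$ and $r_1$. We write the proof under the assumptions of (2). The proof of (1) is the same, except that one ignores the bounds on $\|h_1\|$ and $\|h_2\|$ and uses the last assertion of Proposition~\ref{P:transport}. Put $\theta:=\eta/5$.

\medskip
\textit{Step 1: Moving $\lambda$.}
The measures $\lambda$ and $\lambda'$ are $r_1$-coupled. We apply Proposition~\ref{P:transport} to this single pair, with $m=0$ and $\cC=\varnothing$. We obtain $h_1$ fixing $F$ with
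\[\|h_1\|<\ep_1\qquad\text{and}\qquad\rho(h_1\lambda,\lambda')\leq\theta.\]

\medskip
\textit{Step 2: Matching almost all members.}
Let $\cE\subset\cM$ consist of $\cE_0$, of all $\mu$ such that $h_1\mu$ is at distance at least $\theta$ from $Z(h_1\lambda)$, and of all $\mu$ such that $\phi(\mu)$ is at distance at least $\theta$ from $Z(\lambda')$. This set is finite. Lemma~\ref{L:matching}, applied to $h_1p$ and $q$, yields a bijection $\psi:\cM\setminus\cE\to\cM'\setminus\phi(\cE)$ such that
\[\rho(h_1\mu,\psi(\mu))<3\theta\qquad\text{for all }\mu\in\cM\setminus\cE.\]

\medskip
\textit{Step 3: Moving the remaining members.}
Let $\mu\in\cE$. Since $\mu$ and $\phi(\mu)$ are $r_1$-coupled and $r_1+\|h_1\|\leq r_2$, the measures $h_1\mu$ and $\phi(\mu)$ are $r_2$-coupled. The set
\[\cC:=K(h_1p)\setminus h_1\cE\]
is compact, because members are isolated points. Let $\sigma_1,\sigma_2,\dots$ enumerate $h_1(\cM\setminus\cE)$. Then $\cC$ is dominated by
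\[m:=h_1\lambda+\sum_j2^{-j}\sigma_j.\]
The measure $m$ has no atoms, and it is singular to every element of $h_1\cE$. Proposition~\ref{P:transport} therefore provides $h_2$ fixing $F$, with $\|h_2\|<\ep/2$, such that
\[\rho(h_2h_1\mu,\phi(\mu))\leq\theta\ \text{ for }\mu\in\cE,\qquad\rho(h_2\sigma,\sigma)\leq\theta\ \text{ for }\sigma\in\cC.\]

Put $h:=h_2h_1$. Then $h$ fixes $F$ and $\|h\|<\ep$. Since $h_1\lambda\in\cC$, we have $\rho(h\lambda,\lambda')\leq2\theta$. Likewise, $\rho(h\mu,\psi(\mu))<4\theta$ for $\mu\in\cM\setminus\cE$. Using $\phi$ on $\cE$ and $\psi$ on $\cM\setminus\cE$, we conclude that $D(hp,q)\leq4\theta<\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:clouds}}

We begin with the local version of the theorem.

\begin{theorem}\label{T:local}
For every compact set $K$ of good measures and every $\ep>0$, there is $\delta>0$ with the following property. Suppose $p$ and $q$ are clouds with $K(p)\subset K$ and $D(p,q)<\delta$. Then, for every finite set $F\subset M$, there is $h\in\Homeo(M)$ fixing $F$ such that $\|h\|<\ep$ and $hp=q$.
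\end{theorem}

\begin{proof}
Put $\ep_0:=\ep/4$ and $\delta=\delta_0:=\delta(K,\ep_0)$, in the notation of Proposition~\ref{P:approximate}. We move $p$ and $q$ toward each other in turn. Starting with $u_0=u_1=\id$, we construct homeomorphisms $u_k$ fixing $F$. We write
\[p_k:=u_kp\ \text{ for }k\text{ even},\qquad p_k:=u_kq\ \text{ for }k\text{ odd}.\]
For $k\geq1$, as soon as $u_k$ has been defined, we choose $\ep_k\in(0,2^{-k-2}\ep)$ so small that
\begin{equation}\label{E:Cauchy}
\|g\|<\ep_k\quad\Longrightarrow\quad\hat d(gu_k,u_k)<2^{-k},
\end{equation}
and we put $\delta_k:=\min\{\delta(K(p_k),\ep_k),2^{-k}\}$.

We shall maintain the inequality
\begin{equation}\label{E:induction}
D(p_k,p_{k+1})<\delta_k.
\end{equation}
It holds for $k=0$ by assumption. Suppose that $u_0,\dots,u_{k+1}$ have been defined and that \eqref{E:induction} holds for $k$. Note that $\delta_{k+1}$ is already determined. By Proposition~\ref{P:approximate}(2), there is $g_k$ fixing $F$ such that $\|g_k\|<\ep_k$ and $D(g_kp_k,p_{k+1})<\delta_{k+1}$. We put $u_{k+2}:=g_ku_k$. Since $D$ is symmetric, \eqref{E:induction} holds for $k+1$.

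By \eqref{E:Cauchy}, the sequences $(u_{2k})$ and $(u_{2k+1})$ converge in $\Homeo(M)$. Call their limits $a$ and $b$. Both fix $F$, and
\[\|a\|+\|b\|\leq\sum_{k\geq0}\ep_k<\ep.\]
Write $p=(\lambda,\cM)$ and $q=(\lambda',\cM')$. Since $D(p_k,p_{k+1})\to0$, it follows from \eqref{E:push} that $a\lambda=b\lambda'$ and $aK(p)=bK(q)$. Removing the common subset $Z(a\lambda)=Z(b\lambda')$, we get $a\cM=b\cM'$. Thus $h:=b^{-1}a$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:clouds}]
Let $F\subset M$ be the given finite set, and let $\cE_0\subset\cM$ be the domain of the given injection. Extend this injection to a bijection $\phi:\cM\to\cM'$. Choose $\ep>0$ such that each element of $\phi(\cE_0)$ is at distance more than $2\ep$ from all other members of $q$. Let $\delta\leq\ep$ be given by Theorem~\ref{T:local} for $K(q)$ and $\ep$.

By Proposition~\ref{P:approximate}(1), there is $f$ fixing $F$ such that $D(fp,q)<\delta$ and $\rho(f\mu,\phi(\mu))<\delta$ for $\mu\in\cE_0$. By Theorem~\ref{T:local}, there is $g$ fixing $F$ with $\|g\|<\ep$ and $gq=fp$. Then $h:=g^{-1}f$ fixes $F$ and satisfies $hp=q$. For $\mu\in\cE_0$, the measure $h\mu$ is a member of $q$ within distance $2\ep$ of $\phi(\mu)$. Hence $h\mu=\phi(\mu)$.
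\end{proof}

\section{Transitivity and Conjugacy}\label{S:transitivity}

We now deduce the results on the groups $G(p)$ that were stated in the Introduction.

\subsection{Proofs of Proposition~\ref{P:large}, Theorem~\ref{T:main}, and Corollary~\ref{C:exotic}}

\begin{proof}[Proof of Proposition~\ref{P:large}]
To prove (1), let $\delta\leq\ep/2$ be given by Theorem~\ref{T:local} for $K(p)$ and $\ep/2$. If $\|f\|<\delta$, then $D(p,f^{-1}p)<\delta$. Hence there is $h$ fixing $F$ with $\|h\|<\ep/2$ and $hp=f^{-1}p$. The homeomorphism $g:=fh$ belongs to $G(p)$, agrees with $f$ on $F$, and satisfies $\|g\|<\ep$.

To prove (2), let $\mu_1,\mu_2,\dots$ enumerate $\cM$, and put
\[p_j:=(\lambda,\{\mu_i\,:\,i\geq j\}),\qquad G_j:=G(p_j).\]
Each $p_j$ is a cloud, so $G_j$ is conjugate to $G(p)$ by Theorem~\ref{T:clouds}. Suppose $f\lambda=\lambda$, and let $\eta>0$. For large $j$, all members of $p_j$ and of $fp_j$ are at distance less than $\eta$ from $Z(\lambda)$. Lemma~\ref{L:matching} then gives $D(p_j,fp_j)\leq3\eta$. Thus $D(p_j,fp_j)\to0$. Since $K(p_j)\subset K(p)$ for all $j$, Theorem~\ref{T:local} provides, for large $j$, homeomorphisms $h_j$ with $h_jp_j=fp_j$ and $\|h_j\|\to0$. Then $h_j^{-1}f\in G_j$, and $h_j^{-1}f\to f$ uniformly.
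\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $p=(\lambda,\cM)$ be any cloud, which exists by Lemma~\ref{L:exist}, and put $G:=G(p)$. By Proposition~\ref{P:disconnected}, the group $G$ is closed, its open subgroups have trivial intersection, and (3) holds. Every open subgroup contains the identity component, so $G$ is totally disconnected.

To prove (2), let $U$ be an open subgroup of $G$. Choose $\ep>0$ such that $U$ contains every $g\in G$ with $\|g\|<\ep$, and let $\delta$ be given by Proposition~\ref{P:large}(1). Let $x_1,\dots,x_k$ be distinct points of $M$. Choose pairwise disjoint connected open neighborhoods $W_i$ of the $x_i$, each of diameter less than $\delta$. For any points $y_i\in W_i$ there is $f\in\Homeo(M)$ with $\|f\|<\delta$ and $f(x_i)=y_i$ for all $i$. By Proposition~\ref{P:large}(1), there is then $g\in U$ with $g(x_i)=y_i$ for all $i$.

Thus every orbit of $U$ in the space of ordered $k$-tuples of distinct points is open. This space is connected, so there is only one orbit.
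\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:exotic}]
The homeomorphism group of a compact manifold is locally contractible \cite{Cernavskii,EK}. Hence the group $\Homeo_0(M)$ of homeomorphisms isotopic to the identity is open, and therefore closed, in $\Homeo(M)$. Let $G$ be as in Theorem~\ref{T:main}. Then $G\cap\Homeo_0(M)$ is closed and totally disconnected. It is transitive, since it is open in $G$. So it is exotic.

A compact subgroup of $G$ is profinite. Its orbits are homeomorphic to coset spaces of a profinite group, so they are totally disconnected. In particular, no compact subgroup is transitive.
\end{proof}

\subsection{Proof of Theorem~\ref{T:conjugacy}}\label{s:conjugacy}

We show that a cloud can be recovered from its stabilizer. The main step is to describe the measures that are invariant under open subgroups.

\begin{lemma}\label{L:invariant}
Let $p=(\lambda,\cM)$ be a $t$-cloud. Suppose $\sigma\in\Prob(M)$ is invariant under an open subgroup of $G(p)$. Then
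\[\sigma=\sigma_\lambda+\sum_{\mu\in\cM}c_\mu\mu,\]
where $\sigma_\lambda\ll\lambda$ and the $c_\mu$ are non-negative constants.
\end{lemma}

\begin{proof}
Write $G:=G(p)$. We first note two properties of any probability measure that is invariant under an open subgroup of $G$. It is good, because the subgroup is transitive on $M$. Its $G$-orbit is countable, because an open subgroup of a separable group has countable index.

By the Lebesgue decomposition, we can write uniquely
\[\sigma=\sigma_\lambda+\sum_{\mu\in\cM}\sigma_\mu+\sigma_*,\]
where $\sigma_\lambda\ll\lambda$, where $\sigma_\mu\ll\mu$, and where $\sigma_*$ is singular to $\lambda$ and to every member. Let $U$ be an open subgroup preserving $\sigma$. By uniqueness, $U$ preserves $\sigma_*$, and the open subgroup $U_\mu:=\{g\in U\,:\,g\mu=\mu\}$ preserves $\sigma_\mu$.

\medskip
\textit{Step 1: We have $\sigma_*=0$.}
Otherwise, the normalization $\tau$ of $\sigma_*$ is good and has a countable $G$-orbit. Let $\tau'$ be any good measure that is singular to $\lambda$ and to every member of $p$. Both $(\lambda,\cM\cup\{\tau\})$ and $(\lambda,\cM\cup\{\tau'\})$ are $t$-clouds. By Theorem~\ref{T:clouds}, some homeomorphism carries the first to the second and sends $\tau$ to $\tau'$. It belongs to $G$. By Lemma~\ref{L:singular} there are uncountably many choices of $\tau'$, which is a contradiction.

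\medskip
\textit{Step 2: Each $\sigma_\mu$ is a multiple of $\mu$.}
For a Borel set $A$ of positive $\mu$-measure, let $\mu_A$ denote the normalized restriction of $\mu$ to $A$. Suppose that the density of $\sigma_\mu$ with respect to $\mu$ is not constant almost everywhere. Then some superlevel set $A$ of this density satisfies $0<\mu(A)<1$. The measures $\mu_A$ and $\mu_{M\setminus A}$ are invariant under $U_\mu$. Hence they are good and have countable $G$-orbits.

Call a Borel set $A'$ \emph{admissible} if $\mu(A')=\mu(A)$ and both $\mu_{A'}$ and $\mu_{M\setminus A'}$ are good. Replacing the member $\mu$ of $p$ by these two measures produces a $t$-cloud $p_{A'}$. By Theorem~\ref{T:clouds}, there is $h$ such that
\[hp_A=p_{A'},\qquad h\mu_A=\mu_{A'},\qquad h\mu_{M\setminus A}=\mu_{M\setminus A'}.\]
Then $h\mu=\mu$, and so $h\in G$. To reach a contradiction, it remains to find uncountably many admissible sets that are distinct modulo $\mu$-null sets.

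Let $(W_j)_{j\geq1}$ be a base of non-empty open sets. In each $A\cap W_j$ choose a Borel set whose $\mu$-measure is positive and at most $2^{-j-1}\mu(A)$. Let $A_1$ be the union of these sets. Then $\mu_{A_1}$ has full support and $\mu(A\setminus A_1)>0$. Construct $B_1\subset B:=M\setminus A$ in the same way. For each small $s>0$, remove from $A$ a subset of $A\setminus A_1$ of measure $s$, and add a subset of $B\setminus B_1$ of measure $s$. The resulting set $A'$ is admissible, and $\mu(A'\setminus A)=s$. This gives the required uncountable family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conjugacy}]
If $t=t'$, then $G(p)$ and $G(q)$ are conjugate by Theorem~\ref{T:clouds}. Conversely, suppose that they are conjugate. Replacing $q$ by its image under a homeomorphism, we may assume that $G(p)=G(q)=:G$. Write $p=(\lambda,\cM)$ and $q=(\lambda',\cM')$.

We first apply Lemma~\ref{L:invariant} to $p$ and the $G$-invariant measure $\lambda'$. By Theorem~\ref{T:clouds}, the group $G$ is transitive on the infinite set $\cM$. So the coefficients $c_\mu$ are all equal. Since they are summable, they vanish. Hence $\lambda'\ll\lambda$, and by symmetry $\lambda\ll\lambda'$.

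Now let $\mu'\in\cM'$. It is singular to $\lambda'$, hence to $\lambda$, and its stabilizer in $G$ is open. By Lemma~\ref{L:invariant}, it is a countable convex combination of members of $p$. Let $\mu$ be a member that occurs with positive coefficient, so that $\mu\ll\mu'$. By symmetry, $\mu$ is a countable convex combination of members of $q$. These are pairwise singular, so $\mu\ll\mu'$ forces $\mu=\mu'$. Thus $\cM'\subset\cM$, and by symmetry $\cM'=\cM$.

Passing to accumulation points, we obtain $Z_t(\lambda)=Z_{t'}(\lambda')$. This bounded set of measures is invariant under both $\nu\mapsto2\lambda-\nu$ and $\nu\mapsto2\lambda'-\nu$. It is therefore invariant under translation by $2(\lambda-\lambda')$, and so $\lambda=\lambda'$. Finally, let $A$ be a Borel set with $\lambda(A)=1/2$. The maximum of $\nu(A)$ over $\nu\in Z_t(\lambda)$ is $(1+t)/2$. Hence $t=t'$.
\end{proof}

\end{document}
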